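\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Which cycle weights give the Poisson--Dirichlet law?]{Which cycle weights give the Poisson--Dirichlet law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random permutations with arbitrary cycle weights. If the long cycles obey the Poisson--Dirichlet law, then the weights converge in the Ces\`aro sense, up to an exponential factor. Conversely, Ces\`aro convergence gives the corresponding limit for the typical cycle, outside a set of sizes of logarithmic density zero. No exceptions occur for bounded weights, but they can occur under any unbounded growth restriction. We also find necessary and sufficient conditions for convergence in total variation and, when the weights are spread out, for convergence in distribution.
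\end{abstract}

\maketitle

\section{Introduction}

Given nonnegative weights $\theta_1,\theta_2,\dots$, let a permutation $\pi$ of $n$ elements have probability
\begin{equation}
P_n(\pi)=\frac1{h_n\,n!}\prod_{j\ge1}\theta_j^{r_j(\pi)},
\end{equation}
where $r_j(\pi)$ counts the cycles of length $j$, and $h_n$ makes the total mass equal to one. We suppose that $\gcd\{j:\theta_j>0\}=1$, so that $h_n>0$ for large $n$. Nothing is lost by this: if the greatest common divisor is $g$, the weights $\theta_{gj}/g$ describe the cycle lengths divided by $g$. The measure is unchanged when $\theta_j$ is replaced by $\rho^j\theta_j$ with $\rho>0$.

Let $\ell_i$ be the length of the cycle through $i$. For the Ewens weights $\theta_j\equiv\theta$, with $0<\theta<\infty$, one has
\begin{equation}\label{L}
\lim_{n\to\infty}P_n(\ell_1>sn)=(1-s)^\theta,\qquad 0\le s\le1, \tag{L}
\end{equation}
and the ordered cycle lengths, divided by $n$, converge to the Poisson--Dirichlet law $\mathrm{PD}(\theta)$. Our question is which other weights share this behavior.

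Many sufficient conditions are known. Betz, Ueltschi and Velenik \cite[Theorem 2.1]{BUV} proved \eqref{L}, and found the joint limit of $\ell_1$ and $\ell_2$, when $\sum|\theta_j-\theta|/j<\infty$ for $\theta\ge1$ and when $\sum|\theta_j-\theta|<\infty$ for $\theta<1$. Lugo \cite{Lugo} obtained a similar result and remarked that a less restrictive hypothesis would be desirable. The condition $\theta_j\to\theta$ is enough; see Arratia, Barbour and Tavar\'e \cite{ABT} and Ercolani and Ueltschi \cite[Theorem 6.1]{EU}. Analytic conditions on the generating function are used in \cite{NSZ}.

The closest works allow weights that converge only on average. Yakymiv \cite{Yak1,Yak2} treated indicator functions of sets of positive density, under additional conditions such as the asymptotic independence of the set and its reflections. Barbour and Nietlispach \cite{BN} found the limit law of the largest component for a wide class of structures. For permutations, they assume that the averages of $\theta_j$ over long blocks converge uniformly, together with a condition on pairs of weights at prescribed distances. To our knowledge, no converse to these results was known.

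The natural candidate for a necessary and sufficient condition is
\begin{equation}\label{C}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\theta_j=\theta, \tag{C}
\end{equation}
after a suitable exponential factor has been removed. We determine to what extent this is correct.
\begin{itemize}
\item Condition \eqref{C} is necessary, with no assumption on the weights. Already the convergence of $E_n(\ell_1)/n$ to $1/(1+\theta)$ implies \eqref{L}, the Poisson--Dirichlet law, and \eqref{C} for some $\rho^j\theta_j$. See Section~\ref{sec-arb}.
\item For bounded weights, \eqref{C} is sufficient. More generally, for ``spread-out'' weights, \eqref{L} is equivalent to \eqref{C} together with an explicit condition \eqref{K}, which is automatic when $\theta>1$. See Section~\ref{sec-spread}.
\item With no assumption on the weights, the law of $\ell_1$ approaches the Ewens one in total variation if and only if some $\rho^j\theta_j$ satisfies \eqref{K} and $\sum_{j\le n}|\rho^j\theta_j-\theta|=o(n)$. This is also in Section~\ref{sec-spread}.
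\item With no further assumption, \eqref{C} implies \eqref{L} along a set of integers of logarithmic density one. See Section~\ref{sec-sing}.
\item For every $\theta$, there are weights that satisfy \eqref{C}, grow as slowly as we please, and violate \eqref{L} along a set of positive upper density. See Section~\ref{sec-example}.
\end{itemize}

For weights that are not spread out, we do not have a criterion that decides whether exceptional sizes occur. We also do not characterize the weights for which $\ell_1/n$ tends to $0$ or to $1$.

\section{Arbitrary parameters}\label{sec-arb}

Let $A(z)=\sum_{j\ge1}\theta_jz^j$, and let $\rho\in[0,\infty]$ be its radius of convergence. Nothing is assumed about the size or the regularity of the weights in this section.

\begin{theorem}\label{thm-nec}
Let $0<\theta<\infty$ and suppose that $E_n(\ell_1)/n\to1/(1+\theta)$.
\begin{enumerate}
\item[(a)] The limit \eqref{L} holds, and the ordered cycle lengths divided by $n$ converge in distribution to $\mathrm{PD}(\theta)$.
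\item[(b)] We have $0<\rho<\infty$, and the weights $\rho^j\theta_j$ satisfy \eqref{C}.
\end{enumerate}
\end{theorem}

The hypothesis follows from \eqref{L}, so the two are equivalent. Moreover, if $\ell_1/n$ converges in distribution at all, the limit is $0$, or $1$, or a law of the form \eqref{L}. Claim (a) is an asymptotic form of McCloskey's characterization of $\mathrm{PD}(\theta)$ by invariance under size-biased permutation; see \cite{Pit}.

We use the following standard facts \cite{BUV,EU}. With $h_0=1$,
\begin{equation}\label{basic}
P_n(\ell_1=j)=\frac{\theta_jh_{n-j}}{nh_n},\qquad
G(z):=\sum_{n\ge0}h_nz^n=\exp\sum_{j\ge1}\frac{\theta_j}jz^j .
\end{equation}
Given the cycle through $1$, the rest of the permutation has law $P_{n-\ell_1}$. It follows that \eqref{L} determines the joint limit of $(\ell_1/n,\ell_2/n)$, which is therefore the one in \cite[Theorem 2.1(b)]{BUV}. We also use Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}: if $a_j\ge0$ and $x\mapsto\sum_ja_j\e^{-j/x}$ is regularly varying at infinity with index $\alpha>0$, then
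\begin{equation}\label{karamata}
\sum_{j\le x}a_j\sim\frac1{\Gamma(1+\alpha)}\sum_ja_j\e^{-j/x}.
\end{equation}

We begin by locating the singularity of $A$. Write $D=z\frac{\dd}{\dd z}$, so that $DG=AG$.

\begin{proposition}\label{prop-blow}
If $\limsup_nE_n(\ell_1)/n<1$, then $\rho>0$ and $A(z)\to\infty$ as $z\uparrow\rho$.
\end{proposition}

\begin{proof}
Put $v_n=nh_n$. By \eqref{basic} we have $\theta_n\le v_n$, and $A$ and $G$ have the same radius of convergence. Also,
\[
v_nE_n(n-\ell_1)=\sum_{j<n}\theta_jv_{n-j}\le\sum_{j<n}v_jv_{n-j}.
\]
For large $n$ the left side is at least $nv_n/C$, for some constant $C$. The polynomials $V_N(z)=\sum_{n\le N}v_nz^n$ therefore satisfy
\begin{equation}\label{riccati}
V_N(z)\le zV_N'(z)\le CV_N(z)^2+p(z),\qquad z\ge0,
\end{equation}
where $p$ is a polynomial that does not depend on $N$, has nonnegative coefficients, and vanishes at $0$.

Choose $z_0>0$ with $4Cp(z_0)<1$. By \eqref{riccati}, $V_N$ does not take the value $1/(2C)$ on $[0,z_0]$. Since $V_N(0)=0$, we get $V_N(z_0)<1/(2C)$ for all $N$. Thus $\rho>0$.

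The second claim is clear if $\rho=\infty$. Suppose that $\rho<\infty$ and $A(\rho)<\infty$. Then $V_N(\rho)\le A(\rho)G(\rho)<\infty$. By \eqref{riccati}, the derivative of $\arctan V_N$ is bounded on $[\rho,2\rho]$, uniformly in $N$. So $V_N(z)$ stays bounded in $N$ for some $z>\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
(a) Let $W$ satisfy $\PP(W>s)=(1-s)^\theta$. Its moments $\mu_a$ obey
\begin{equation}\label{moments}
\mu_a-\mu_{a+1}=\frac{\theta\mu_a}{\theta+a+1}=\mu_a\,\EE(1-W)^{a+1}.
\end{equation}
Let $m_a(n)=E_n(\ell_1/n)^a$. We know that $m_1(n)\to\mu_1$. Let $a\ge1$, and assume that $m_b(n)\to\mu_b$ for all $b\le a$.

The probability that $a+1$ given indices lie in one cycle is $m_a(n)+O(1/n)$. Consider the event that $2,\dots,a+2$ lie in one cycle which does not contain $1$. Its probability is $m_a(n)-m_{a+1}(n)+O(1/n)$. On the other hand, given $\ell_1$, the cycle through $1$ avoids these indices with probability $(1-\ell_1/n)^{a+1}+O(1/n)$. This is small unless $n-\ell_1$ is large, and in that case the indices go on to share a cycle with probability close to $\mu_a$. Hence
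\[
\mu_a-m_{a+1}(n)=\mu_aE_n(1-\ell_1/n)^{a+1}+o(1).
\]
Subtracting \eqref{moments} and expanding the powers, we obtain
\[
\bigl(1+(-1)^{a+1}\mu_a\bigr)\bigl(m_{a+1}(n)-\mu_{a+1}\bigr)=o(1).
\]
Since $\mu_a<1$, the induction continues. All moments converge, which gives \eqref{L}.

Now remove the cycles one at a time, always taking the one through the smallest remaining index. The successive fractions removed converge to independent copies of $W$. The ordered lengths then converge to $\mathrm{PD}(\theta)$, by continuity of the ordering map \cite{DJ}.

(b) By \eqref{basic},
\[
(DA)\,G=\sum_nv_nE_n(\ell_1)z^n,\qquad (DA+A^2)\,G=D^2G=\sum_nnv_nz^n .
\]
As $z\uparrow\rho$, each fixed power of $z$ is negligible compared with $D^2G(z)$. For finite $\rho$ this follows from Proposition~\ref{prop-blow}; for $\rho=\infty$ it holds because infinitely many $v_n$ are positive. Therefore $DA/(DA+A^2)\to1/(1+\theta)$. Equivalently,
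\[
\frac{\dd}{\dd t}\,\frac1{A(\e^t)}\longrightarrow-\frac1\theta\qquad\text{as }t\uparrow\log\rho .
\]
Since $1/A$ is positive, $\rho$ must be finite. Since $1/A\to0$, integration gives $A(\rho\e^{-s})\sim\theta/s$ as $s\downarrow0$. The claim follows from \eqref{karamata}.
\end{proof}

\section{Spread-out parameters}\label{sec-spread}

In view of Theorem~\ref{thm-nec}, we may normalize the weights so that $\rho=1$. Let
\[
\theta^{*k}_m=\sum_{j_1+\dots+j_k=m}\theta_{j_1}\cdots\theta_{j_k}.
\]
We call the weights \emph{spread out} if, for some $k\ge1$ and $\delta>0$, the set $\{m:\theta_m^{*k}\ge\delta m^{k-1}\}$ has positive lower density. For $k=1$ this asks only that a positive proportion of the weights stay away from zero. The name is borrowed from the analogous condition in renewal theory \cite{Stone}.

Set $w_0=1$ and $w_n=\frac1n\exp\sum_{j\le n}\theta_j/j$. The following condition prevents a few large weights from creating a giant cycle:
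\begin{equation}\label{K}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1{nw_n}\sum_{0\le m\le\eps n}\theta_{n-m}w_m=0. \tag{K}
\end{equation}
From now on, $Z_j$ are independent Poisson variables with means $\theta_j/j$. We put $c_\theta=\e^{-\gamma\theta}/\Gamma(\theta)$, where $\gamma$ is Euler's constant.

\begin{theorem}\label{thm-iff}
Suppose that the weights are spread out and that $\rho=1$. Then \eqref{L} holds if and only if \eqref{C} and \eqref{K} hold. In that case there is a largest integer $d$ such that $\sum_{d\nmid j}\theta_j/j<\infty$, and
\begin{equation}\label{hn}
h_n\sim c_\theta\,\phi(n)\,w_n,\qquad\text{where }\ \phi(n)=d\;\PP\Bigl(\sum_{d\nmid j}jZ_j\equiv n\bmod d\Bigr).
\end{equation}
\end{theorem}

The periodic function $\phi$ is strictly positive, because the support of the weights generates $\mathbb Z/d\mathbb Z$. If $d=1$, then $h_{n-1}/h_n\to1$, and the cycle counts $r_j$ converge jointly to the $Z_j$ by \cite[Corollary 2.2]{EU}.

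\begin{corollary}\label{cor}
Condition \eqref{C} implies \eqref{L} in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta>1$ and the weights are spread out;
\item[(b)] $\sum_{j\le n}\theta_j^p=O(n)$ for some $p>\max(1,1/\theta)$.
\end{enumerate}
In particular, \eqref{L} and \eqref{C} are equivalent for bounded weights with $\rho=1$.
\end{corollary}

For instance, let $\theta>1$, let $\theta_j=\theta\log j$ for prime $j$, and let $\theta_j=0$ otherwise. Then (a) applies, by the prime number theorem and Vinogradov's three primes theorem.

For $\theta\le1$, condition \eqref{K} is a real restriction. If $\theta<1$, take $\theta_j=\theta$ and add $j^{(1+\theta)/2}$ at the powers of $2$; then $w_n\asymp n^{\theta-1}$. If $\theta=1$, take $\theta_j=1-1/\log(j+2)$ and add $j/\log j$ at the integers $2^{2^a}$; then $w_n\asymp1/\log n$. Both sequences are spread out and satisfy \eqref{C}, but the term $m=0$ violates \eqref{K}.

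For total variation there is a criterion with no side condition. Let $P_n^\theta$ be the Ewens measure.

\begin{theorem}\label{thm-tv}
For arbitrary weights, we have $\sum_j|P_n(\ell_1=j)-P_n^\theta(\ell_1=j)|\to0$ if and only if $0<\rho<\infty$, the weights $\rho^j\theta_j$ satisfy \eqref{K}, and $\sum_{j\le n}|\rho^j\theta_j-\theta|=o(n)$.
\end{theorem}

The proofs are at the end of the section. We first collect some consequences of \eqref{C}. If $F$ is piecewise continuous on $[0,\infty)$ and $F(y)=O(\e^{-y})$, approximation by step functions gives
\begin{equation}\label{weak}
\lim_{x\to\infty}\frac1x\sum_j\theta_jF(j/x)=\theta\int_0^\infty F(y)\,\dd y .
\end{equation}
Taking $F(y)=y^{-1}1_{[a,b]}(y)$, we see that $w_n$ is regularly varying with index $\theta-1$. Thus $w_m/w_n\sim(m/n)^{\theta-1}$ uniformly for $\eps n\le m\le n$. Taking $F(y)=(\e^{-y}-1_{[0,1]}(y))/y$, we get
\begin{equation}\label{Gw}
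G(z_n)\sim\e^{-\gamma\theta}nw_n,\qquad z_n:=\e^{-1/n}.
\end{equation}
Define $f_n=h_n/w_n$ and $Q(n,m)=\theta_{n-m}w_m/(nw_n)$ for $0\le m<n$. Then
\begin{equation}\label{Q}
P_n(\ell_1=n-m)=Q(n,m)\frac{f_m}{f_n},\qquad \lim_{n\to\infty}\sum_{\eps n\le m<n}Q(n,m)=1-\eps^\theta .
\end{equation}

In the next three statements we assume that the weights satisfy \eqref{C} and are spread out. There are then $k\ge1$, $c\in(0,1]$ and, for all large $n$, sets of integers $B_n\subset[1,n/4]$ such that
\begin{equation}\label{Bn}
|B_n|\ge cn,\qquad \theta^{*k}_m\ge cn^{k-1}\quad\text{for }m\in B_n .
\end{equation}
Let $\mathcal T$ be the set of $t\in\mathbb R/2\pi\mathbb Z$ such that $\sum_j\frac{\theta_j}j(1-\cos jt)<\infty$.

\begin{lemma}\label{lem-group}
The integer $d$ of Theorem~\ref{thm-iff} exists, and $\mathcal T$ consists of the multiples of $2\pi/d$. Moreover, $\sum_{j\le n,\,d\nmid j}\theta_j=o(n)$.
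\end{lemma}

\begin{proof}
For every $p$ we have $1-\cos(y_1+\dots+y_p)\le p\sum_a(1-\cos y_a)$. So $\mathcal T$ is a group. If $t\in\mathcal T$, Kronecker's lemma gives $\sum_{j\le n}\theta_j(1-\cos jt)=o(n)$. The same inequality and \eqref{C} then give $\sum_{m\le n}\theta_m^{*k}(1-\cos mt)=o(n^k)$. By \eqref{Bn}, $\sum_{m\in B_n}(1-\cos mt)=o(n)$. For distinct $t_1,\dots,t_p\in\mathcal T$, it follows that
\[
p^2|B_n|+o(n)=\sum_{m\in B_n}\Bigl|\sum_{a=1}^p\e^{\ii mt_a}\Bigr|^2\le\sum_{m\le n}\Bigl|\sum_{a=1}^p\e^{\ii mt_a}\Bigr|^2=pn+O(1).
\]
Hence $p\le1/c$, and $\mathcal T$ is a finite cyclic group. Since $2\pi/q\in\mathcal T$ if and only if $\sum_{q\nmid j}\theta_j/j<\infty$, its order is $d$. The last claim is Kronecker's lemma again.
\end{proof}

For $\tau\in\mathcal T$, let $\psi(\tau)=\exp\sum_{d\nmid j}\frac{\theta_j}j(\e^{\ii j\tau}-1)$. Then $\phi(m)=\sum_{\tau\in\mathcal T}\psi(\tau)\e^{-\ii m\tau}$. With $b_m=\Gamma(m+\theta)/(\Gamma(\theta)\,m!)$, set
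\[
\widetilde G(z)=\sum_{m\ge0}\phi(m)b_mz^m=\sum_{\tau\in\mathcal T}\psi(\tau)(1-z\e^{-\ii\tau})^{-\theta},\qquad \kappa_n=(1-z_n)^\theta G(z_n).
\]

\begin{lemma}\label{lem-fourier}
We have $\max_{|z|=z_n}|G(z)-\kappa_n\widetilde G(z)|=o(G(z_n))$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that
\[
\frac{G(z_n\e^{\ii t_n})}{G(z_n)}=\exp\Bigl(-\sum_j\frac{\theta_j}jz_n^j(1-\e^{\ii jt_n})\Bigr)
\quad\text{and}\quad
\sum_{\tau\in\mathcal T}\psi(\tau)\Bigl(\frac{1-z_n}{1-z_n\e^{\ii(t_n-\tau)}}\Bigr)^\theta
\]
have the same limit along any subsequence for which $t_n\to t$ and $n(t_n-t)\to u\in[-\infty,\infty]$. If $t\notin\mathcal T$, both tend to $0$, the first one by Fatou's lemma.

Let $t\in\mathcal T$ and $s_n=t_n-t$. In the first expression, the indices $j$ not divisible by $d$ contribute a factor that tends to $\psi(t)$, by dominated convergence. For the other indices we have $\e^{\ii jt_n}=\e^{\ii js_n}$, and \eqref{weak} holds for the weights $\theta_j1_{d\mid j}$ by Lemma~\ref{lem-group}. If $u$ is finite, their sum tends to
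\[
\theta\int_0^\infty\e^{-y}(1-\e^{\ii uy})\frac{\dd y}y=\theta\log(1-\ii u).
\]
Both expressions then tend to $\psi(t)(1-\ii u)^{-\theta}$. If $u$ is infinite, we keep only the indices $j\le M/|s_n|$. The real part of the sum has lower limit at least $\theta\int_0^M(1-\cos y)\,\dd y/y$, for every $M$. Both expressions then tend to $0$.
\end{proof}

The next proposition serves for both directions of Theorem~\ref{thm-iff}. Its proof is a Doeblin argument. The estimate of a triple convolution by one supremum and Parseval's identity is familiar from Hal\'asz's theorem \cite{GHS}, and from the work of Manstavi\v cius on weights bounded away from zero and infinity \cite{Man}.

\begin{proposition}\label{prop-h}
Suppose that for all large $n$ there are numbers $R(n,m)\ge0$, $0\le m<n$, such that:
\begin{enumerate}
\item[(i)] $f_n=\sum_mR(n,m)f_m$;
\item[(ii)] $\sum_mR(n,m)\to1$ and, for every fixed $M$, the terms with $m\le M$ or $m\not\equiv n\bmod d$ contribute $o(1)$ to this sum;
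\item[(iii)] $R(n,m)\ge Q(n,m)$ for $m\ge n/2$.
\end{enumerate}
Then \eqref{hn} holds.
\end{proposition}

\begin{proof}
For small $n$, put $R(n,m)=1_{m=n}$. We regard $R$ as an operator on sequences, so that $Rf=f$. By (ii), $R$ preserves the class of sequences that tend to $0$, and $R1-1$ and $R\phi-\phi$ belong to this class. By induction, the same is true with $R^{2k}$ in place of $R$.

Let $\lambda_n(m)=n^{-2}\#\{(a,b)\in B_n^2:a+b=n-m\}$. It is supported in $[n/2,n)$, and its total mass is at least $c^2$. For $m\ge n/2$, summing over paths and using (iii) and \eqref{Bn}, we find
\[
R^{2k}(n,m)\ge\frac{\theta^{*2k}_{n-m}}{n^{2k}}\,\frac{w_m}{w_n}\ge c^2\lambda_n(m)\,z_n^m\,\frac{w_m}{w_n}=:\nu_n(m).
\]
For large $n$, the total mass of $\nu_n$ is at least some $\eta>0$. If $U(z)=\sum u_mz^m$ converges in the unit disc, Cauchy's formula and Parseval's identity give
\begin{equation}\label{triple}
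\Bigl|\sum_m\nu_n(m)\frac{u_m}{w_m}\Bigr|
=\frac{c^2}{2\pi n^2w_n}\Bigl|\int_{-\pi}^\pi\Bigl(\sum_{a\in B_n}\e^{\ii at}\Bigr)^2U(z_n\e^{\ii t})\e^{-\ii nt}\dd t\Bigr|
\le\frac{\max_{|z|=z_n}|U(z)|}{nw_n}.
\end{equation}

Take first $U=G$. By \eqref{Gw} we get $\sum_m\nu_n(m)f_m=O(1)$. Since $f=R^{2k}f$, we have for large $n$
\[
f_n\le O(1)+(1-\eta/2)\max_{m<n}f_m .
\]
Hence $f$ is bounded.

Take next $U=G-\kappa_n\widetilde G$. By Lemma~\ref{lem-fourier} and \eqref{Gw}, the right side of \eqref{triple} tends to $0$. Also, $\kappa_nb_m/w_m\to c_\theta$ uniformly for $n/2\le m\le n$. So the bounded sequence $g_m=f_m-c_\theta\phi(m)$ satisfies $\sum_m\nu_n(m)g_m\to0$. Since $g-R^{2k}g\to0$, we get
\[
|g_n|\le\sum_m\bigl(R^{2k}(n,m)-\nu_n(m)\bigr)|g_m|+o(1).
\]
Therefore $\limsup|g_n|\le(1-\eta)\limsup|g_n|$, and $g_n\to0$. This is \eqref{hn}, because $\phi$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
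Under \eqref{C}, Lemma~\ref{lem-group} shows that the terms with $m\not\equiv n\bmod d$ contribute $o(1)$ to the sum in \eqref{Q}.

Assume \eqref{C} and \eqref{K}. Then Proposition~\ref{prop-h} applies with $R=Q$. So $f_m/f_n$ is bounded for $\eps n\le m<n$, and it tends to $1$ uniformly when also $m\equiv n\bmod d$. By \eqref{Q}, $P_n(\ell_1\le(1-\eps)n)\to1-\eps^\theta$, which is \eqref{L}.

Assume \eqref{L}. Theorem~\ref{thm-nec} gives \eqref{C}. Put
\[
R(n,m)=\frac{Q(n,m)\,1_{m\ge n/2}}{P_n(\ell_1\le n/2)} .
\]
Conditions (i) and (iii) follow from \eqref{Q}. Condition (ii) holds because the denominator tends to $1-2^{-\theta}$. Thus \eqref{hn} holds, and $f_m$ is bounded away from $0$ and $\infty$ for $m$ at least some $M$. Consequently,
\[
\sum_{M\le m\le\eps n}Q(n,m)\le C\,P_n\bigl(\ell_1\ge(1-\eps)n\bigr)\longrightarrow C\eps^\theta .
\]
For each $m<M$, we have
\[
Q(n,m)\le C'\frac{\theta_{n-m}}{(n-m)h_{n-m}}=C'P_{n-m}(\ell_1=n-m)\longrightarrow0 .
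\]
This proves \eqref{K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Note that \eqref{C} implies $\rho=1$. If $\theta>1$, regular variation gives $\max_{m\le\eps n}w_m\sim\eps^{\theta-1}w_n$. The upper limit in \eqref{K} is then at most $\theta\eps^{\theta-1}$, and (a) follows.

In case (b), the weights that exceed $\theta/2$ contribute at least $(\theta/2-o(1))n$ to $\sum_{j\le n}\theta_j$. By H\"older's inequality, their indices have positive lower density, so the weights are spread out. Let $1/p+1/q=1$. Since $q(\theta-1)>-1$, regular variation gives $\sum_{m\le\eps n}w_m^q\le C\eps^{1+q(\theta-1)}nw_n^q$ for large $n$. By H\"older's inequality, the upper limit in \eqref{K} is $O(\eps^{\theta-1/p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tv}]
Each of the two properties allows us to take $\rho=1$ and to assume \eqref{C}; for the first one, this is Theorem~\ref{thm-nec}. Whenever \eqref{hn} holds, we have, uniformly in $j\le(1-\eps)n$,
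\begin{equation}\label{local}
\begin{split}
nP_n(\ell_1=j)&=\theta_j\Bigl(1-\frac jn\Bigr)^{\theta-1}\frac{\phi(n-j)}{\phi(n)}\,(1+o(1)),\\
nP_n^\theta(\ell_1=j)&=\theta\Bigl(1-\frac jn\Bigr)^{\theta-1}(1+o(1)).
\end{split}
\end{equation}

Suppose that \eqref{K} holds and that $\sum_{j\le n}|\theta_j-\theta|=o(n)$. Then the weights are spread out and $d=1$. By Theorem~\ref{thm-iff} and \eqref{local}, the indices $j\le(1-\eps)n$ contribute $o(1)$ to the total variation. The remaining indices have asymptotic mass $\eps^\theta$ under both laws.

Conversely, suppose that the total variation tends to $0$. We first show that the weights are spread out. Let $J=\{j\le N/2:\theta_j\ge\theta/2\}$. By \eqref{C}, $\sum_{j\in J}\theta_j\ge\theta N/5$ for large $N$. Writing $H(x)=\sum_{m\le x}h_m$, we have
\[
\sum_{n=N}^{2N}nh_nP_n(\ell_1\in J)=\sum_{j\in J}\theta_j\sum_{m=N-j}^{2N-j}h_m\ge\frac{\theta N}5\bigl(H(3N/2)-H(N)\bigr).
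\]
By \eqref{Gw} and \eqref{karamata}, $H$ is regularly varying with index $\theta$. So there is $n\in[N,2N]$ with $P_n(\ell_1\in J)\ge c'$, where $c'>0$ does not depend on $N$. For large $N$ this gives $P_n^\theta(\ell_1\in J)\ge c'/2$. The second line of \eqref{local} then shows that $|J|/N$ is bounded below, as required.

Theorem~\ref{thm-iff} now yields \eqref{K} and \eqref{hn}. If $d>1$, the event $\{\ell_1\le n/2,\ d\nmid\ell_1\}$ has vanishing probability under $P_n$ but not under $P_n^\theta$. Hence $d=1$, and \eqref{local} gives $\sum_{j\le n/2}|\theta_j-\theta|=o(n)$.
\end{proof}

\section{Singular parameters}\label{sec-sing}

We now assume \eqref{C} and nothing else. The weights may be carried by a very thin set, and $h_n$ may oscillate wildly. The results are stated in Section~\ref{sec-main}. The positive one is proved in Section~\ref{sec-proof}, and Section~\ref{sec-example} shows its limits.

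\subsection{Main properties}\label{sec-main}

For $n$ such that $h_n>0$, let
\[
\Delta_n=\sup_{0\le s\le1}\bigl|P_n(\ell_1>sn)-(1-s)^\theta\bigr| .
\]

\begin{theorem}\label{thm-log}
If \eqref{C} holds, then $\sum_{n\le N}\Delta_n/n=o(\log N)$. Consequently, \eqref{L} holds along a set of integers of logarithmic density one.
\end{theorem}

\begin{theorem}\label{thm-ex}
Let $0<\theta<\infty$ and let $\omega_j\to\infty$. There are weights with $\theta_j\le\max(\theta,\omega_j)$ that satisfy \eqref{C}, and for which:
\begin{enumerate}
\item[(a)] $\ell_1/n\to1$ in probability along a subsequence;
\item[(b)] $\Delta_n\ge1/2$ on a set of positive upper density.
\end{enumerate}
\end{theorem}

Thus logarithmic density cannot be replaced by natural density in Theorem~\ref{thm-log}, and boundedness is the weakest growth restriction under which \eqref{C} implies \eqref{L}. For $\theta>1$ these weights satisfy \eqref{K}, so the spread-out assumption cannot be removed from Theorem~\ref{thm-iff}.

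\subsection{Proof of the density theorem}\label{sec-proof}

The idea is that each failure of \eqref{L} makes the local average of $\log h_n$ grow faster than \eqref{Gw} allows. This is similar in spirit to Tao's entropy decrement argument \cite{Tao}.

Let $n_0\ge1$ be such that $h_n>0$ for $n\ge n_0$. For these $n$, put
\[
\varphi(n)=\log(n^{1-\theta}h_n),\qquad u_n=\Delta_n^2\in[0,1],\qquad \Sigma(n)=\sum_{n_0\le m<n}\frac{u_m}m .
\]
Fix a small $\eta>0$. Choose $\eps\in(0,1/4)$ with $\eps^\theta\le\eta$, and set $\delta=\eta\eps$. In this subsection the constants $c,C>0$ depend on $\theta$ only, and $x$ is an integer that is large in terms of $\eta$ and of the weights. Define a probability measure by
\[
\sigma_x(j)=\frac{\theta_j(1-j/x)^{\theta-1}}{x\,\zeta_x},\qquad1\le j\le(1-\eps)x,
\]
where $\zeta_x$ is the normalization. By \eqref{weak}, $\zeta_x\to\zeta:=1-\eps^\theta$, and
\begin{equation}\label{sigma}
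\sigma_x(\{j:x-j\le yx\})\longrightarrow(y^\theta-\eps^\theta)/\zeta\qquad\text{uniformly in }y\in[\eps,1].
\end{equation}
We call $I=\{x,\dots,x+L-1\}$ \emph{admissible} if $L$ is a power of $2$ and $\delta x/4\le L\le\delta x$.

\begin{lemma}\label{lem-entropy}
Let $I$ be admissible, with $x$ large. Let $X$ be uniform on $I$, let $J$ be independent of $X$ with law $\sigma_x$, and let $Y=X-J$. Then
\begin{align}
\EE u_X&\le\EE\varphi(X)-\EE\varphi(Y)+C\eta,\label{e1}\\
\tfrac\theta2\,\EE\bigl(\Sigma(X)-\Sigma(Y)\bigr)&\le\EE u_Y+C\eta,\label{e2}\\
\EE\log(X/Y)&\ge c.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
For $n\in I$ and $j$ in the support of $\sigma_x$, \eqref{basic} gives
\[
\log\frac{\sigma_x(j)}{P_n(\ell_1=j)}=\varphi(n)-\varphi(n-j)+\log\frac n{x\zeta_x}+(\theta-1)\log\frac{1-j/x}{1-j/n}.
\]
The last two terms are at most $C\eta$, since $1\le\frac{1-j/n}{1-j/x}\le1+\delta/\eps$. Let $t_n$ be the total variation distance between $\sigma_x$ and the law of $\ell_1$ under $P_n$. Pinsker's inequality bounds $2t_n^2$ by the relative entropy, so that
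\[
2t_n^2\le\varphi(n)-\EE\varphi(n-J)+C\eta .
\]
By \eqref{sigma}, $|\PP(J>sn)-(1-s)^\theta|\le C\eta$ for all $s\in[0,1]$. Hence $\Delta_n\le t_n+C\eta$ and $u_n\le2t_n^2+C\eta$. Averaging over $n\in I$ gives \eqref{e1}.

Next,
\[
\EE\bigl(\Sigma(X)-\Sigma(Y)\bigr)=\sum_{\eps x\le m<x+L}\frac{u_m}m\,\PP(Y\le m<X).
\]
The terms with $m<\eps x+L$ or $m\ge x$ contribute at most $3L/(\eps x)\le3\eta$. For the other terms, \eqref{sigma} gives, uniformly in $m$,
\begin{gather*}
\PP(Y=m)=\frac{\PP(m-L<x-J\le m)}L=\frac{m^\theta-(m-L)^\theta}{L\zeta x^\theta}(1+o(1)),\\
\PP(Y\le m)\le\frac{m^\theta}{\zeta x^\theta}(1+o(1)).
\end{gather*}
Since $L/m\le\eta$ is small, we obtain $\frac\theta{2m}\PP(Y\le m)\le\PP(Y=m)$. This proves \eqref{e2}. Finally, $\log(X/Y)\ge J/X\ge J/(2x)$, and \eqref{e3} follows from \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-log}]
Let
\[
F(n)=\varphi(n)-u_n-\tfrac\theta2\Sigma(n)+C_1\eta\log n,
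\]
where $C_1=2C/c$ is formed with the constants of Lemma~\ref{lem-entropy}. The lemma gives $\EE F(X)\ge\EE F(Y)$. Write $F(I)$ for the average of $F$ over $I$. There is then $x_1$, which we take with $\eps x_1\ge\max(n_0,1/\delta)$, such that
\begin{equation}\label{super}
F(I)\ge\sum_j\sigma_x(j)F(I-j)
\end{equation}
for every admissible $I$ with left end $x\ge x_1$.

Each interval $I-j$ in \eqref{super} is a disjoint union of admissible intervals. Indeed, its left end $y=x-j$ lies in $[\eps x,x)$. If $L\le\delta y$, it is admissible itself. Otherwise, cut it into pieces whose length is the power of $2$ in $(\delta y/2,\delta y]$. Their left ends lie in $[y,2y]$, because $L\le\delta x\le y$, so the pieces are admissible.

All these intervals have a smaller right end than $I$. By induction on the right end, $F(I)$ is at least the minimum of $F(I')$ over the finitely many admissible $I'$ with left end in $[\eps x_1,x_1)$. So $F(I)$ is bounded below, uniformly in $I$.

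Every large $x$ is the left end of an admissible $I$, and therefore
\[
\tfrac\theta2\Sigma(x)\le\varphi(I)+C_1\eta\log x+O(1),
\]
where $\varphi(I)$ is the average of $\varphi$ over $I$. By concavity of the logarithm and \eqref{Gw},
\[
\varphi(I)\le\log\Bigl(x^{-\theta}\sum_{n\le2x}h_n\Bigr)+O(1)\le\log\bigl(x^{-\theta}G(z_x)\bigr)+O(1)=o(\log x).
\]
Since $\eta$ is arbitrary, $\Sigma(x)=o(\log x)$. The Cauchy--Schwarz inequality gives the first claim. Each set $\{n:\Delta_n>1/a\}$ then has logarithmic density zero, and the second claim follows by a diagonal argument.
\end{proof}

\subsection{An explicit example}\label{sec-example}

We concentrate the weights near a nested family of arithmetic progressions. Let $K,T\ge2$ and $b\ge1$ be integers, and set
\[
q_a=2^aT^2b\quad(0\le a\le T),\qquad N=Kq_T .
\]
We say that the weights contain a \emph{comb} with these parameters if, for $0\le a<T$ and $Kq_a\le j<Kq_{a+1}$,
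\begin{equation}\label{comb}
\theta_j=\begin{cases}2^aT^2\theta&\text{if }(j\bmod q_a)\in\{0,\dots,b-1\},\\0&\text{otherwise.}\end{cases}
\end{equation}
Each period of length $q_a$ carries the weight $\theta q_a$, as it would for the Ewens weights. The largest weight does not depend on $b$.

\begin{lemma}\label{lem-comb}
For every $K$ there is $T=T(K,\theta)$ with the following property. Suppose that the weights contain a comb with parameters $K,T,b$, that $\sum_{j<Kq_0}\theta_j\le\theta Kq_0$, and that $\theta_j=\theta$ for $N\le j<2N$. Then
\[
P_n(\ell_1\ge N)\ge\Bigl(1-\frac1K\Bigr)\frac Nn
\]
for all but at most $N/K$ integers $n\in[N,2N)$.
\end{lemma}

\begin{proof}
Here $c,C>0$ depend on $K$ and $\theta$ only. We have
\[
\sum_{j<Kq_a}\theta_j\le\theta Kq_a,\qquad\sum_{Kq_a\le j<Kq_{a+1}}\frac{\theta_j}j\le\theta .
\]
Let $S=\sum_{j<N}jZ_j$ and $t_a=2\pi/q_a$. If $Kq_a\le j<N$ and $\theta_j>0$, then $|\e^{\ii jt_a}-1|\le bt_a\le2\pi/T^2$. Thus, for $a\le a'<T$,
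\begin{equation}\label{two}
\sum_{j<Kq_a}\frac{\theta_j}j|\e^{\ii jt_{a'}}-1|\le2\pi\theta K\,2^{a-a'},\qquad
\sum_{Kq_a\le j<N}\frac{\theta_j}j|\e^{\ii jt_a}-1|\le\frac{2\pi\theta}T .
\end{equation}
Since $\EE\e^{\ii tS}=\exp\sum_{j<N}\frac{\theta_j}j(\e^{\ii jt}-1)$, it follows that $|\EE\e^{\ii t_aS}|\ge\kappa:=\e^{-2\pi\theta(K+1)}$. The exponential is $1$-Lipschitz on the left half-plane, so \eqref{two} also gives
\[
\bigl|\EE\e^{\ii(t_a-t_{a'})S}-\EE\e^{\ii t_aS}\,\EE\e^{-\ii t_{a'}S}\bigr|
\le\sum_{j<N}\frac{\theta_j}j|\e^{\ii jt_a}-1|\,|\e^{\ii jt_{a'}}-1|\le C\Bigl(2^{a-a'}+\frac1T\Bigr).
\]

Let $\alpha_a$ be the argument of $\EE\e^{\ii t_aS}$, and put
\[
\Psi(m)=\frac1T\sum_{a=0}^{T-1}\e^{\ii(t_am-\alpha_a)},\qquad B=\{m:|\Psi(m)|>\kappa/2\}.
\]
The variable $\Psi(S)$ has mean at least $\kappa$ and variance at most $C/T$. Hence $\PP(S\notin B)\le C/T$. On the other hand, the $t_a$ are distinct multiples of $2\pi/N$, so the average of $|\Psi|^2$ over $[N,2N)$ is $1/T$. Hence $|B\cap[N,2N)|\le CN/T$. These two bounds imply that
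\begin{equation}\label{small}
\PP(S=n)\le\frac1{N\sqrt T}
\end{equation}
for all but $CN/\sqrt T$ integers $n\in[N,2N)$.

For $N\le n<2N$, at most one cycle has length $N$ or more. By \eqref{basic},
\begin{equation}\label{split}
h_n\exp\Bigl(-\sum_{j<N}\frac{\theta_j}j\Bigr)=\PP(S=n)+\sum_{j=N}^n\frac\theta j\,\PP(S=n-j),
\end{equation}
and the last sum accounts for the permutations that have such a cycle. Fix $l\ge1$ with $2^l\ge4\theta K$, and take $T\ge l$. With probability at least $\e^{-\theta l}$, all $Z_j$ with $2^{-l}N\le j<N$ vanish. The independent variable $\sum_{j<2^{-l}N}jZ_j$ has mean at most $N/(4K)$. By Markov's inequality, $\PP(S\le N/(2K))\ge\frac12\e^{-\theta l}$. So the last sum in \eqref{split} is at least $c/N$ when $n\ge N+N/(2K)$.

Now choose $T$ large and compare with \eqref{small}. For all but at most $N/K$ values of $n$, there is a cycle of length at least $N$ with probability at least $1-1/K$. By symmetry, this cycle contains $1$ with conditional probability at least $N/n$.
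\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Start from $\theta_j\equiv\theta$ and insert a comb for each $K=2,3,\dots$, with $T=T(K,\theta)$. At each stage, take $b$ so large that the comb starts beyond twice the end of the previous one, and that $\omega_j\ge2^TT^2\theta$ on it. The sum $\sum_{j\le x}(\theta_j-\theta)$ vanishes between the combs, and its absolute value is at most $\theta x/K$ inside the comb of index $K$. So \eqref{C} holds, and Lemma~\ref{lem-comb} applies to every comb.

The interval $[N,(1+1/K)N]$ contains an integer $n$ that satisfies the bound of the lemma. Letting $K\to\infty$ gives (a). For (b), fix $\eta\in(0,1)$ such that $(1+\eta)^{-1}-(2\eta)^\theta>1/2$. At least $(\eta-1/K)N$ integers $n\in[N,(1+\eta)N]$ satisfy the bound of the lemma. For these integers and large $K$,
\[
\Delta_n\ge\frac{1-1/K}{1+\eta}-\Bigl(1-\frac{N-1}n\Bigr)^\theta\ge\frac12 .\qedhere
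\]
\end{proof}

\end{document}
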